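\documentclass[11pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\q}{\mathbb{Q}_\epsilon^n}
\newcommand{\qr}{\mathbb{Q}_\epsilon^n\times\mathbb{R}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Rotational translators via Peano's theorem]
{Rotational Translators to Higher Order Mean Curvature Flows via Peano's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Lima and Pipoli on the existence of
rotational bowl-type and catenoid-type translators to the $r$-th mean curvature
flow in $\R^n\times\R$ and $\h^n\times\R$, $1\le r<n$. We show that the flux of a
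rotational translator obeys a scalar differential equation whose right-hand side
is continuous on a closed half-plane, axis included, and bounded on vertical
strips. Hence, all of these translators come from Peano's existence theorem, and
differ only in their initial values. The same equation yields their uniqueness
among rotational graphs, as well as the parabolic and hyperbolic catenoid-type
translators of $\h^n\times\R$.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a product $M\times\R$ is a \emph{translator} to a curvature flow
if the flow moves it by vertical translations. For the mean curvature flow in
Euclidean space, the basic rotational examples are the \emph{bowl soliton} of
Altschuler and Wu~\cite{AW} and the \emph{translating catenoids} of Clutterbuck,
Schn\"urer, and Schulze~\cite{CSS}. Their counterparts in $\h^2\times\R$ are due to
Bueno~\cite{B}, and those in products with a rotationally symmetric Hadamard
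factor to Lira and Mart\'in~\cite{LM}.

In~\cite[Theorem 1]{dLP}, de Lima and Pipoli constructed bowls and catenoids in
$\R^n\times\R$ and $\h^n\times\R$ for the flow whose speed is the $r$-th mean
curvature $H_r$, $1\le r<n$. The equation of a rotational graph degenerates in
three places: at the axis, where the graph is vertical and, for $r>1$, where it is
horizontal. In~\cite{dLP}, the catenoids are obtained from a study of the critical
points of the solutions, the bowl is a limit of solutions starting off the axis,
and a further argument shows that no other solution reaches the axis.

Other proofs are available, some of them in greater generality. Lira and de
Farias~\cite{LF} treat a class of warped products by phase portrait analysis. For
general homogeneous speeds in Euclidean space, Rengaswami~\cite{R} obtains the bowl
from barriers and approximating problems, and Torres Santaella~\cite{T} obtains
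catenoids by following the branches of an implicit equation. For the Euclidean
bowl with $r=1$, Raji and Schn\"urer~\cite{RS} present five ways of solving the
singular initial value problem, and L\'opez~\cite{Lo} applies Schauder's fixed
point theorem to its integrated form.

In this paper, we prove all the assertions of~\cite[Theorem 1]{dLP} without
solving any singular problem. Let $s$ be the distance to the axis, let $\rho$ be
the sine of the slope angle of the graph, and let $w$ be $s^{n-r}$ in
$\R^n\times\R$ and $\sinh^{n-r}s$ in $\h^n\times\R$. In terms of the \emph{flux}
$u=w\rho^r$, the translator equation is
\[
u'=g(s)\,w'(s)\sqrt{1-|u/w(s)|^{2/r}},
\]
where $g$ is an explicit function with $g(0)=0$. Extend the square root by zero
outside the wedge $|u|\le w(s)$. The right-hand side then lies between $0$ and
$gw'$, so it is continuous on $[0,+\infty)\times\R$, and Peano's theorem gives a
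global solution through every point. Solutions cannot leave the wedge, because
they have slope zero on its sides while the wedge widens. The bowl is the solution
issuing from the vertex, and the catenoids are those issuing from the sides or from
the line $u=0$. Uniqueness comes from the same picture: followed backwards, a
solution has to meet the boundary of the wedge.

Regarding the ingredients, the expression of $H_r$ as the derivative of a flux is
well known, being the source of the first integral of rotational hypersurfaces of
constant $H_r$ (see~\cite{ES,NPR}). The unknown $\rho^r$ is the one used
in~\cite{dLMS,dLP}, and our convexity argument is a variant of the computation at
critical points in~\cite{dLP}. The closest methods we know of are the fixed point
argument of~\cite{Lo} and, for Dirichlet problems in Minkowski space, the
combination of Schauder's theorem with a cut-off in~\cite{LPW}. What we add is the
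observation that, with the flux as the unknown, one textbook initial value problem
handles the three degeneracies at once, globally, and for all $r<n$. No result of
the papers above is used in the proofs.

The paper is organized as follows. Section~\ref{sec-prelim} fixes notation and
records two elementary facts. In Section~\ref{sec-flux}, we derive and solve the
flux equation. The main theorem is stated and proved in Section~\ref{sec-rot}. In
Section~\ref{sec-parhyp}, we note that its proof also produces the parabolic and
hyperbolic catenoids of~\cite{dLP}, and in Section~\ref{sec-uniq} we prove
uniqueness among rotational graphs. The remaining results of~\cite{dLP}, such as
those for $r=n$, are not revisited here.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hypersurfaces of $\qr$}
Throughout, $n\ge2$ and $1\le r\le n-1$ are integers, and $\q$ stands for $\R^n$ if
$\epsilon=0$ and for $\h^n$ if $\epsilon=-1$. We write $t$ for the height in $\qr$
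and $\Pi_t:=\q\times\{t\}$. Given a hypersurface with unit normal $N$, its
principal curvatures $k_1,\dots,k_n$ are the eigenvalues of $-\overline\nabla N$.
Its $r$-th \emph{mean curvature} and its \emph{angle function} are
\[
H_r:=\sum_{i_1<\dots<i_r}k_{i_1}\cdots k_{i_r}
\quad\text{and}\quad
\Theta:=\langle N,\partial_t\rangle.
\]
We call it \emph{strictly convex} if all the $k_i$ are positive.

\subsection{Rotational graphs}
Fix $o\in\q$, and let $B_\lambda$ be the open ball of center $o$ and radius
$\lambda$. In polar coordinates at $o$, the metric of $\q$ is
$ds^2+\xi(s)^2g_{\s^{n-1}}$, where $\xi(s)=s$ if $\epsilon=0$ and $\xi(s)=\sinh s$
if $\epsilon=-1$. Set $\alpha:=\xi'/\xi$. A rotational graph $t=\phi(s)$ will be
given its upward normal
\[
N=-\rho\,\partial_s+\Theta\,\partial_t,\qquad
\rho:=\frac{\phi'}{\sqrt{1+(\phi')^2}},\qquad \Theta=\sqrt{1-\rho^2}.
\]
We have $\overline\nabla_X\partial_s=\alpha X$ for $X$ tangent to the level
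spheres, and the profile curve lies in a flat totally geodesic half-plane. Hence,
\[
k_1=\dots=k_{n-1}=\alpha\rho,\qquad k_n=\rho'=\Theta^3\phi'',
\]
and so
\begin{equation}\label{eq-Hr}
H_r=a(\alpha\rho)^r+b(\alpha\rho)^{r-1}\rho',\qquad
a:=\binom{n-1}{r},\quad b:=\binom{n-1}{r-1}.
\end{equation}
Note that $ra=(n-r)b$ and $a+b=\binom nr$.

\subsection{Two elementary facts}
We use Peano's theorem in the following form (cf.~\cite[Chapter II, Theorem
2.1]{H}): \emph{if $F$ is continuous and bounded on $I\times\R$, where $I$ is a
compact interval, then through each point of $I\times\R$ there passes a $C^1$
solution of $u'=F(s,u)$ defined on all of $I$.} We also need a lemma on signs.

\begin{lemma}\label{lem-sign}
Let $v$ be continuous on $[\lambda,+\infty)$ and differentiable on
$(\lambda,+\infty)$, with $v(\lambda)\ge0$. If $v'(s)>0$ at every $s>\lambda$ where
$v(s)\le0$, then $v>0$ on $(\lambda,+\infty)$.
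\end{lemma}

\begin{proof}
If $v(d)\le 0$ for some $d>\lambda$, the minimum of $v$ on $[\lambda,d]$ is
nonpositive and is attained at a point of $(\lambda,d]$. There $v'\le0$, which is a
contradiction.
\end{proof}

\section{Translators and the Flux Equation}\label{sec-flux}

\begin{definition}
An oriented hypersurface of $\qr$ is an $r$-\emph{translator} if $H_r=\Theta$. As
in~\cite{dLP}, we allow a $C^1$ hypersurface to fail to be $C^2$ along a null set,
where it is called $C^2$-\emph{singular}, and we then require the equation only
away from that set.
\end{definition}

Consider the functions
\[
w:=\xi^{n-r},\qquad g:=\frac1a\Big(\frac{\xi}{\xi'}\Big)^{r},\qquad
f(y):=\begin{cases}\sqrt{1-|y|^{2/r}}&\text{if }|y|\le1,\\ 0&\text{if }|y|>1.\end{cases}
\]
Both $w$ and $g$ are smooth on $[0,+\infty)$, vanish at $0$, and have positive
derivative on $(0,+\infty)$. As $s\to+\infty$, we have $w\to+\infty$ and
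$g\to g_\infty$, where $g_\infty=+\infty$ if $\epsilon=0$ and $g_\infty=1/a$ if
$\epsilon=-1$.

\begin{definition}
The \emph{limit constant} $L$ is $1$ if $\epsilon=0$, and is the unique solution of
$f(L)=aL$ in $(0,1)$ if $\epsilon=-1$. The \emph{limit angle} is $\Theta_L:=f(L)$.
\end{definition}

These are the constants $L$ and $\Theta_L$ of~\cite{dLP}. Since $w'=(n-r)\alpha w$
and $ra=(n-r)b$, formula~\eqref{eq-Hr} is equivalent to
\[
(w\rho^r)'=g\,w'H_r .
\]
As $\Theta=f(\rho^r)$, we obtain the following.

\begin{proposition}\label{prop-flux}
A $C^2$ rotational graph over an interval of positive radii is an $r$-translator if
and only if its \emph{flux} $u:=w\rho^r$ satisfies
\begin{equation}\label{eq-flux}
u'=F(s,u),\qquad F(s,y):=g(s)\,w'(s)\,f\big(y/w(s)\big).
\end{equation}
\end{proposition}

Set $F(0,y):=0$. Because $0\le F\le gw'$ and $gw'$ vanishes at $0$, \emph{the
function $F$ is continuous on $[0,+\infty)\times\R$ and bounded on each strip
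$[0,d]\times\R$}. It is smooth where $0<|y|<w(s)$ and, if $r=1$, where $|y|<w(s)$.
Given a solution $u$, we write $\tau:=u/w$ for $s>0$, so that
\begin{equation}\label{eq-tau}
\tau'=(\log w)'\,\big(gf(\tau)-\tau\big).
\end{equation}

\begin{proposition}\label{prop-exist}
Let $\lambda\ge0$ and $|c|\le w(\lambda)$. Then~\eqref{eq-flux} has a solution $u$
on $[\lambda,+\infty)$ with $u(\lambda)=c$, and any such solution satisfies:
\begin{itemize}
\item[\rm i)] $|u|<w$ and $u'>0$ on $(\lambda,+\infty)$.
\item[\rm ii)] $\tau(s)\to L$ as $s\to+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Existence is Peano's theorem, applied on consecutive intervals of length one. At a
point $s>\lambda$ where $w\pm u\le0$, we have $u'=0$, and so $(w\pm u)'=w'>0$. By
Lemma~\ref{lem-sign}, $|u|<w$ on $(\lambda,+\infty)$, and then $u'>0$ there
by~\eqref{eq-flux}. This proves (i).

Let $0<y<L$, and choose $\gamma$ with $y/f(y)<\gamma<g_\infty$. The function
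$\gamma f(z)-z$ is positive on $[-1,0]$, decreasing on $[0,y]$, and positive at
$y$. So it has a minimum $\delta>0$ on $[-1,y]$. For large $s$ we have $g>\gamma$,
and~\eqref{eq-tau} gives
\[
\tau'\ge\delta(\log w)'\quad\text{whenever }\tau\le y.
\]
Since $\log w\to+\infty$, the function $\tau$ eventually exceeds $y$ and does not
return to this level. Thus $\liminf\tau\ge L$, which proves (ii) if $L=1$. If
$L<y<1$, then $g_\infty f(y)-y<0$. Hence there is $\delta>0$ such that, for large
$s$, $\tau'\le-\delta(\log w)'$ whenever $\tau\ge y$. In the same way, this gives
$\limsup\tau\le L$.
\end{proof}

\section{Rotational Translators}\label{sec-rot}

We can now prove the main result, which is~\cite[Theorem 1]{dLP}.

\begin{theorem}\label{th-main}
For $n\ge2$ and $1\le r\le n-1$, the space $\qr$ contains the following rotational
$r$-translators.
\begin{itemize}
\item[\rm i)] A strictly convex entire graph $\Sigma_0$ of class $C^2$ (the
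$r$-\emph{bowl soliton}), which lies in $\q\times[0,+\infty)$ and has unbounded
height.

\item[\rm ii)] If $r$ is odd, for each $\lambda>0$, a properly embedded annulus
$\Sigma_\lambda$ (an $r$-\emph{translating catenoid}) such that:
\begin{itemize}
\item[$\bullet$] $\Sigma_\lambda$ is the union of two graphs $\Sigma_\lambda^-$ and
$\Sigma_\lambda^+$ over $\q-B_\lambda$, of unbounded height, with common boundary
$\partial B_\lambda\times\{0\}$.
\item[$\bullet$] The height of $\Sigma_\lambda$ has a negative minimum, attained
exactly on an $(n-1)$-sphere centered on the axis. In particular, $\Sigma_\lambda$
lies in a half-space.
\item[$\bullet$] $\Sigma_\lambda$ is $C^2$ away from this sphere. Along it,
$\Sigma_\lambda$ is $C^2$ if $r=1$, and $C^2$-singular if $r>1$.
\end{itemize}

\item[\rm iii)] If $r$ is even, for each $\lambda>0$, two properly embedded annuli
with boundary, $\Sigma_\lambda^1$ and $\Sigma_\lambda^2$ (also called
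$r$-\emph{translating catenoids}), such that:
\begin{itemize}
\item[$\bullet$] Both are graphs over $\q-B_\lambda$, lie in $\q\times[0,+\infty)$,
and have unbounded height.
\item[$\bullet$] Along their boundary $\partial B_\lambda\times\{0\}$,
$\Sigma_\lambda^1$ is tangent to $\Pi_0$ and $\Sigma_\lambda^2$ is orthogonal to
$\Pi_0$.
\end{itemize}
\end{itemize}
On each of the graphs $\Sigma_0$, $\Sigma_\lambda^\pm$, $\Sigma_\lambda^1$,
$\Sigma_\lambda^2$, the angle function of the upward normal tends to $\Theta_L$ as
$s\to+\infty$.
\end{theorem}

\begin{proof}
For each graph, take a solution $u$ from Proposition~\ref{prop-exist} with the
following initial data.
\begin{equation}\label{eq-data}
\begin{array}{ccccc}
\toprule
\text{Graph} & \Sigma_0 & \Sigma_\lambda^\pm\ (r\text{ odd}) &
\Sigma_\lambda^1\ (r\text{ even}) & \Sigma_\lambda^2\ (r\text{ even})\\
\midrule
(\lambda,c) & (0,0) & (\lambda,\pm w(\lambda)) & (\lambda,0) & (\lambda,w(\lambda))\\
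\bottomrule
\end{array}
\end{equation}
Since $u$ is strictly increasing, it is positive on $(\lambda,+\infty)$ except in
the case of $\Sigma_\lambda^-$, where $r$ is odd. So we can define
\[
\rho:=\tau^{1/r}\in(-1,1),\qquad
\phi(s):=\int_\lambda^s\frac{\rho}{\sqrt{1-\rho^2}},\qquad s>\lambda,
\]
taking the real root with the sign of $\tau$. The function $\rho$ is continuous,
and it is smooth wherever $u\ne0$ (everywhere, if $r=1$). At such points,
Proposition~\ref{prop-flux} gives $H_r=\Theta$. By~\eqref{eq-Hr}, for $u\neq0$ this
reads
\begin{equation}\label{eq-rho}
\rho'=\frac{\Theta-a(\alpha\rho)^r}{b(\alpha\rho)^{r-1}}.
\end{equation}

The integral defining $\phi$ converges at $\lambda$. Indeed, if $c=0$, then
$0\le u\le gw$ because $u'\le gw'$ and $g$ increases. This gives $\rho\to0$ when
$\lambda=0$, and the same is clear when $\lambda>0$. In the other cases
$\rho(\lambda)=\pm1$, and~\eqref{eq-rho} gives
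\begin{equation}\label{eq-neck}
\lim_{s\to\lambda}\rho'(s)=\mp\frac ab\,\alpha(\lambda)\ne0,
\end{equation}
so that the integrand is $O((s-\lambda)^{-1/2})$.

By Proposition~\ref{prop-exist}-(ii), as $s\to+\infty$ we have
$\Theta=f(\tau)\to\Theta_L$ and $\rho\to L^{1/r}>0$, whence $\phi\to+\infty$. This
proves the last assertion of the theorem and the unboundedness of all the heights.
Moreover, $\phi>0$ on $(\lambda,+\infty)$ for every graph other than
$\Sigma_\lambda^-$.

\smallskip\noindent
(i) It remains to prove convexity, and regularity at the axis. The function
$h:=g\Theta-\tau$ tends to $0$ as $s\to0$ and, by~\eqref{eq-tau}, has the sign of
$\tau'$. Where $h\le0$, we have $\tau'\le0$, hence $\Theta'\ge0$, and so
\[
h'=g'\Theta+g\Theta'-\tau'>0.
\]
By Lemma~\ref{lem-sign}, $h>0$. Thus $\alpha\rho$ and $\rho'$ are positive for
$s>0$.

As $s\to0$, we have $\Theta\to1$, and~\eqref{eq-flux} gives
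$u'\sim\frac{n-r}{a}s^{n-1}$. Therefore $u\sim s^n/\binom nr$, that is,
$\rho\sim\kappa s$ with $\kappa:=\binom nr^{-1/r}$. Then $\alpha\rho\to\kappa$ and,
since $(a+b)\kappa^r=1$, equation~\eqref{eq-rho} gives $\rho'\to\kappa$. So
$\phi'/s$ and $\phi''$ both tend to $\kappa$. In normal coordinates $x$ at $o$,
these are the eigenvalues of the Euclidean Hessian of $\phi(|x|)$. Hence this
Hessian tends to $\kappa\,\mathrm{Id}$, while the gradient tends to $0$, and
$\Sigma_0$ is $C^2$ at $o$. By continuity, $H_r=\Theta$ at $o$, and all the
principal curvatures there equal $\kappa>0$.

\smallskip\noindent
(ii) Mark with $\pm$ the functions belonging to $\Sigma_\lambda^\pm$, and set
$\Sigma_\lambda:=\Sigma_\lambda^-\cup\Sigma_\lambda^+$. The function $u^-$ is
strictly increasing, initially negative and eventually positive. So it has a single
zero $s_1$, and $\phi^-$ decreases on $[\lambda,s_1]$ and increases afterwards. As
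$\phi^+\ge0$, the minimal height of $\Sigma_\lambda$ is $\phi^-(s_1)<0$, attained
only at $s=s_1$. The zero $s_1$ is simple, so $(\phi^-)'$ is asymptotic there to a
positive multiple of $(s-s_1)^{1/r}$. For $r>1$, it follows that $\phi^-$ is $C^1$
but not $C^2$ at $s_1$.

For $s>\lambda$, the graph of $u^+$ lies in the region where $F$ is smooth. If
$u^-$ met it, the two solutions would agree on all of $(\lambda,+\infty)$, contrary
to their initial values. Thus $u^-<u^+$, and so $\phi^-<\phi^+$ for $s>\lambda$.
The profile of $\Sigma_\lambda$ is then a simple curve with $s\to+\infty$ at both
ends, and $\Sigma_\lambda$ is a properly embedded annulus.

Near the point $(s,t)=(\lambda,0)$, this curve is a continuous graph $s=R(t)$, with
$t>0$ on $\Sigma_\lambda^+$ and $t<0$ on $\Sigma_\lambda^-$. For $t\ne0$,
\[
\dot R=\frac{\Theta}{\rho},\qquad
\ddot R=\frac12\frac{d}{ds}\Big(\frac1{\rho^2}-1\Big)=-\frac{\rho'}{\rho^3}.
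\]
By~\eqref{eq-neck}, $\dot R\to0$ and $\ddot R\to\frac ab\alpha(\lambda)$ from both
sides of $t=0$, so that $R$ is $C^2$. The upward normal of $\Sigma_\lambda^+$ and
the downward normal of $\Sigma_\lambda^-$ both equal $-\partial_s$ at $s=\lambda$,
and together they orient $\Sigma_\lambda$. Since $r$ is odd, reversing the normal
changes the signs of both $H_r$ and $\Theta$. Hence $H_r=\Theta$ holds on both
graphs for this orientation and, by continuity, on their common boundary.

\smallskip\noindent
(iii) Here $\phi$ is continuous on $[\lambda,+\infty)$ and smooth for $s>\lambda$,
so both graphs are properly embedded annuli with boundary. On $\Sigma_\lambda^1$ we
have $\rho(\lambda)=0$, and the normal along the boundary is $\partial_t$. On
$\Sigma_\lambda^2$ we have $\rho(\lambda)=1$, and it is $-\partial_s$.
\end{proof}

\section{Parabolic and Hyperbolic Translators in $\h^n\times\R$}\label{sec-parhyp}

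The metric of $\h^n$ can also be written as
\[
ds^2+e^{2s}g_{\R^{n-1}}\qquad\text{or}\qquad ds^2+\cosh^2\!s\;g_{\h^{n-1}},
\qquad s\in\R.
\]
The level sets of $s$ are horospheres in the first case, and equidistant
hypersurfaces in the second. Hypersurfaces of $\h^n\times\R$ generated by a curve
in the $(s,t)$-plane are called \emph{parabolic} and \emph{hyperbolic},
respectively. The next statement gives the catenoids
of~\cite[Theorems 2 and 3]{dLP}.

\begin{theorem}\label{th-parhyp}
Assertions {\rm(ii)} and {\rm(iii)} of Theorem~{\rm\ref{th-main}}, and the limit
$\Theta\to\Theta_L$, hold for parabolic and for hyperbolic $r$-translators of
$\h^n\times\R$, with these changes: $B_\lambda$ becomes $\{s<\lambda\}$, spheres
become level sets of $s$, and the translators are homeomorphic to $\R^n$ if $r$ is
odd, and to a closed half-space of $\R^n$ if $r$ is even.
\end{theorem}

\begin{proof}
Define $\alpha$, $w$, $g$ and $F$ for $s>0$ from $\xi=e^s$ or $\xi=\cosh s$.
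Formula~\eqref{eq-Hr} and Proposition~\ref{prop-flux} are unchanged. For
$\lambda>0$, the proofs of Proposition~\ref{prop-exist} and of the assertions in
question use only that $\alpha$, $w$, $w'$ and $g$ are smooth and positive on
$[\lambda,+\infty)$, that $w\to+\infty$, and that $g\to g_\infty$. All of this
holds here, with $g_\infty=1/a$. Finally, the level sets of $s$ are homeomorphic to
$\R^{n-1}$.
\end{proof}

\section{Uniqueness Results}\label{sec-uniq}

We return to the rotational case. Although $F$ is not Lipschitz, the construction
above involves no choice.

\begin{proposition}\label{prop-unique}
The solution in Proposition~{\rm\ref{prop-exist}} is unique.
\end{proposition}

\begin{proof}
If $c\ge0$, any two solutions $u_1,u_2$ are nonnegative. Since $F(s,\cdot)$ is
nonincreasing on $[0,+\infty)$, the function $(u_1-u_2)^2$ is nonincreasing, and so
it vanishes.

If $c<0$, a solution has a single zero $s_1$, and $\tau'>0$ on $[\lambda,s_1]$
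by~\eqref{eq-tau}. The inverse function $s(\tau)$ satisfies
\[
\frac{ds}{d\tau}=\frac{w(s)}{w'(s)\,\big(g(s)f(\tau)-\tau\big)},\qquad
s\big(c/w(\lambda)\big)=\lambda.
\]
The right-hand side and its $s$-derivative are continuous for $-1\le\tau\le0$ and
$s>0$, so this problem has only one solution. This determines $s_1$ and
$u|_{[\lambda,s_1]}$, and the first case applies from $s_1$ on.
\end{proof}

We conclude with the uniqueness statement of~\cite[Proposition 6]{dLP}.

\begin{theorem}\label{th-unique}
Let $\Sigma$ be a connected rotational $C^1$ graph over an open set of $\q$, of
class $C^2$ away from finitely many level spheres, which is an $r$-translator for
the upward normal. Then, up to a vertical translation and, if $r$ is even, a
reflection in $\Pi_0$, $\Sigma$ is an open set of the $r$-bowl soliton or of an
$r$-translating catenoid.
\end{theorem}

\begin{proof}
Let $J$ be the open interval of positive radii covered by $\Sigma$. The flux $u$ is
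continuous on $J$ and solves~\eqref{eq-flux} off a finite set, hence on all of $J$.
Also $|u|<w$, so that $u'>0$. If $r$ is even, then $u\ge0$, and therefore $u>0$ on
$J$. In this case $\rho$ does not vanish, and after a reflection we may assume
$\rho>0$.

Since $u'$ is bounded on bounded sets, $u$ extends to the closure of $J$ and then,
by Peano's theorem, to a solution on $[0,+\infty)$. Fix $s_0\in J$, and let
$\lambda$ be the largest $s\in[0,s_0]$ at which the condition
\[
|u|<w\quad(r\text{ odd}),\qquad 0<u<w\quad(r\text{ even})
\]
fails. It exists because $w(0)=0$, and $\lambda\le\inf J$. By continuity,
$(\lambda,u(\lambda))$ is one of the initial data~\eqref{eq-data}. By
Proposition~\ref{prop-unique}, $u$ agrees on $[\lambda,+\infty)$ with the
corresponding solution in the proof of Theorem~\ref{th-main}. Since $u$ determines
$\rho$, and $\rho$ determines $\phi$ up to a constant, the result follows.
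\end{proof}

\begin{remark}
The upward normal is also the one used for graphs in~\cite{dLP}. For $r$ odd, this
choice is immaterial. For $r$ even, it is a real hypothesis in
Theorem~\ref{th-unique}, because reversing $N$ changes the sign of $\Theta$ but not
that of $H_r$.
\end{remark}

\end{document}
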